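\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Dp}{\mathcal D^{\mathrm{perf}}}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
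\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SOD}{SOD}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Descent along non-flat covers]{Descent of semiorthogonal decompositions along non-flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Elagin, a semiorthogonal decomposition of the category of perfect complexes on $X$, for which $p^*p_*$ is upper triangular, descends along $p\colon X\to S$ if $p$ is flat and $\O_S\to Rp_*\O_X$ splits. For a Noetherian scheme $S$ we replace both conditions by a topological one: $p$ is universally submersive. No weaker condition stable under base change suffices. A version for stacks contains the equivariant case. Over an arbitrary ring, we show that semiorthogonal decompositions of all linear categories descend along a ring homomorphism if and only if it is a conservative arc-cover. For a flat finitely presented family of schemes, possibly singular and non-proper, they descend along every arc-cover of the base, and the descent condition can be checked on field-valued points.
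\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the passage from a semiorthogonal decomposition on a covering space to one on the base. Our aim is to find the exact class of covers for which it is possible.

Let $p\colon X\to S$ be a morphism and let $\Dp(X)=\langle\AA_1,\ldots,\AA_n\rangle$ be a semiorthogonal decomposition of the category of perfect complexes. We say that it \emph{descends} if the categories
$$\BB_i=\{H\in\Dp(S)\mid p^*H\in\AA_i\}$$
form a semiorthogonal decomposition of $\Dp(S)$. For schemes, a necessary condition is that $p^*p_*$ be \emph{upper triangular}:
\begin{equation}
\label{eq_triang}
\Hom(F_j,p^*p_*F_i)=0\quad\text{for all } i<j,\ F_i\in\AA_i,\ F_j\in\AA_j.
\end{equation}
A.\,Elagin proved that this condition is sufficient in two cases: for a flat morphism of quasi-projective schemes such that $\O_S$ splits off $Rp_*\O_X$, and for the morphism $X\to[X/G]$, where $X$ is quasi-projective and $G$ is linearly reductive \cite[Th.~4.3, 6.2]{El}.

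Our main result, Theorem~\ref{th_main}, shows that the only relevant property of $p$ is topological. \emph{If $S$ is a Noetherian scheme, $X$ is quasi-compact and quasi-separated, and $p$ is universally submersive, then a decomposition descends if and only if \eqref{eq_triang} holds.} Here universally submersive means that every base change of $p$ is a quotient map of topological spaces. We do not assume that $p$ is flat or of finite type, nor that $S$ is excellent or finite-dimensional. So the theorem applies to proper surjections, to quotients by reductive groups in any characteristic, to normalizations, perfections and absolute integral closures. We prove it for a class of stacks $S$ large enough to contain both theorems of Elagin. Conversely, if $p$ is not universally submersive, the statement fails after base change to a field or a discrete valuation ring (Proposition~\ref{prop_converse}).

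The proofs in \cite{El} identify $\D(S)$ with a category of descent data along~$p$. We use no such identification. Instead, we decompose the pullback functor $\D(S)\to\D(A)$ for each affine scheme $\Spec A$ over $S$. This decomposition is unique when it exists. We construct it over fields, then over complete rings, and finally over all Noetherian rings. The last step rests on a uniform vanishing statement, Lemma~\ref{lemma_uniform}.

The Noetherian hypothesis cannot simply be dropped (Example~\ref{ex_fail}). However, for covers that come from a change of the base ring we obtain a complete answer with no finiteness hypotheses. By Theorem~\ref{th_linear}, \emph{semiorthogonal decompositions of all $R$-linear categories satisfy descent along $R\to R'$ if and only if $R\to R'$ is an arc-cover and the functor $-\otimes^L_RR'$ is conservative.} There are such covers along which perfect complexes do not satisfy descent (Example~\ref{ex_noperf}). For flat finitely presented families of schemes, conservativity is not needed. By Theorem~\ref{th_family}, \emph{their decompositions form a sheaf in the arc-topology, and the descent condition can be checked on field-valued points.} Applications to quotients, universal homeomorphisms and gluing are given in the last section.

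The closest earlier result is due to B.\,Antieau and E.\,Elmanto. They proved fppf descent for decompositions of linear categories and extended the equivariant theorem to flat affine group schemes of finite presentation \cite[Th.~1.4, Cor.~3.18]{AE}; for finite groups see also \cite{Sh}. The conservative descent of D.\,Bergh and O.\,Schn\"urer \cite{BeS} applies when the relevant functors on the base are given in advance. For a smooth proper family over an excellent base, P.\,Belmans, S.\,Okawa and A.\,Ricolfi \cite{BOR} showed that decompositions form an \'etale algebraic space. In that case the sheaf property in Theorem~\ref{th_family} also follows from descent for \'etale sheaves. R.\,Fushimi \cite{Fu} compares decompositions along $R\to R/I$ for categories of $I$-power torsion objects.

Several ideas are borrowed. That decomposition triangles descend because they are unique is the principle behind \cite{El} and \cite{AE}. Studying a decomposition through the induced decomposition of the diagonal is an idea of A.\,Kuznetsov, developed in \cite{BOR}. When $p$ is of finite type, our main theorem follows quickly from the descendability of $h$-covers, due to B.\,Bhatt and P.\,Scholze \cite{BS}. Lemma~\ref{lemma_arc} adapts an argument of B.\,Bhatt and A.\,Mathew \cite{BM}.

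We do not know whether Theorem~\ref{th_main} extends to all conservative arc-covers of non-Noetherian schemes. We also do not treat bounded derived categories of coherent sheaves, which a non-flat pullback need not preserve.

\section{Preliminaries}

Functors and tensor products are derived. Fibre products of schemes and stacks are the ordinary ones. We regard derived categories as stable $\infty$-categories, so that we can form their limits. A \emph{ring} is an ordinary commutative ring. A \emph{derived ring} is a connective $E_\infty$-ring; these are needed only because tensor products of rings are derived. We write qcqs for quasi-compact and quasi-separated. Noetherian stacks are qcqs by definition.

For an algebraic stack $S$, let $\D(S)$ be the unbounded derived category of complexes with quasi-coherent cohomology. It is the limit of the categories $\D(A)$ over all morphisms $\Spec A\to S$. We call $S$ \emph{perfect} if $\D(S)=\Ind\Dp(S)$. Every qcqs algebraic space is perfect, and pushforward along a representable qcqs morphism preserves colimits \cite[Th.~A, Th.~2.6]{HR}.

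Let $\NN$ be a stable subcategory of a stable category. In a triangle
$$E_2\to E\to E_1,\qquad E_2\in\NN,\quad E_1\in\NN^\perp,$$
the second arrow is initial among the arrows from $E$ to objects of $\NN^\perp$. So the triangle is functorial in $E$, and for a given $E$ the space of such triangles is empty or contractible. We refer to this as \emph{uniqueness}. It implies that such triangles, given over all vertices of a diagram of categories and preserved by the transition functors, define a triangle in the limit.

Components of a semiorthogonal decomposition are allowed to be zero. If the components of one decomposition are contained in the corresponding components of another, the two coincide.

\begin{lemma}
\label{lemma_two}
Let $\CC\to\CC'=\langle\AA_1,\ldots,\AA_n\rangle$ be an exact functor. Suppose that for every $m$ the preimages $\BB_{\le m}$ and $\BB_{>m}$ of $\langle\AA_1,\ldots,\AA_m\rangle$ and $\langle\AA_{m+1},\ldots,\AA_n\rangle$ form a semiorthogonal decomposition of $\CC$. Then so do the preimages $\BB_1,\ldots,\BB_n$ of $\AA_1,\ldots,\AA_n$.
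\end{lemma}
\begin{proof}
The $\BB_{\le m}$ form an increasing chain of left admissible subcategories from $0$ to $\CC$, and $\BB_m=\BB_{\le m}\cap\BB_{>m-1}=\BB_{\le m}\cap{}^\perp\BB_{\le m-1}$.
\end{proof}

\begin{definition}
A ring homomorphism $A\to B$ is a \emph{$v$-cover} if for every homomorphism $A\to V$ to a valuation ring there is a faithfully flat extension of valuation rings $V\to W$ such that $A\to W$ factors through~$B$. It is an \emph{arc-cover} if this holds for all $V$ of rank at most one.

A family of homomorphisms $A\to B_j$ is \emph{conservative} if every $M\in\D(A)$ with $M\otimes_AB_j=0$ for all $j$ is zero. A homomorphism $A\to B$ is \emph{descendable} if the complexes of $B$-modules generate $\D(A)$ as a thick subcategory. It is enough that this thick subcategory contains $A$.
\end{definition}

Descendable homomorphisms are conservative and stable under derived base change. We will use the following known results.

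\begin{theorem}
\label{th_known}
\begin{enumerate}
\item A homomorphism from a Noetherian ring is a $v$-cover if and only if it is an arc-cover, if and only if it is universally submersive on spectra. The last property can be tested on base changes to discrete valuation rings \cite[Th.~2.8]{Ry}, \cite[Prop.~2.6]{BM}.
\item A finitely presented $v$-cover is descendable \cite[Prop.~11.25]{BS}, \cite[\S5]{Ma2}.
\item Let $A\to B$ be descendable or faithfully flat, and let $B^\bullet$ be its derived \v Cech nerve. Then $\D(A)=\Tot\D(B^\bullet)$, and $M\in\D(A)$ is perfect if $M\otimes_AB$ is \cite[\S3]{Ma1}, \cite[D.6.3.3, 2.8.4.2]{Lu}.
\item If a ring $A$ is $f$-adically complete, then $\Dp(A)=\lim_m\Dp(A/f^m)$ \cite[Lemma~4.2]{Bh}.
\item The homomorphisms from a Noetherian ring to its residue fields $k(\p)$, $\p\in\Spec A$, form a conservative family \cite[\S2]{Ne}.
\end{enumerate}
\end{theorem}

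\section{Decompositions of the pullback functor}
\label{section_pullback}

In this section we construct the projection functors on $S$ locally on their target. We fix a Noetherian algebraic stack $S$, a qcqs algebraic space $X$, a universally submersive morphism $p\colon X\to S$, and a decomposition $\Dp(X)=\langle\AA_1,\AA_2\rangle$ satisfying \eqref{eq_triang}.

The categories $\hat\AA_i=\Ind\AA_i$ form a decomposition of $\D(X)$. Its projection functors $\pi_1,\pi_2$ preserve colimits and perfect complexes. Since $p^*p_*$ preserves colimits, \eqref{eq_triang} gives $p^*p_*\hat\AA_1\subset\hat\AA_1$.

For a derived ring $A$, let $\FF(A)$ be the category of colimit-preserving functors $\D(S)\to\D(A)$. Call such a functor \emph{perfect} if it takes perfect complexes to perfect complexes. Put
$$\NN_A=\{N\in\FF(A)\mid N(p_*F)=0\text{ for all }F\in\hat\AA_1\}.$$
For a homomorphism $A\to B$, both extension and restriction of scalars preserve these subcategories. By the bar resolution, every object of $\NN_B$ is a colimit of objects $N\otimes_AB$ with $N\in\NN_A$. Hence an object of $\FF(B)$ lies in $\NN_B$, respectively $\NN_B^\perp$, if and only if its restriction lies in $\NN_A$, respectively $\NN_A^\perp$.

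A \emph{ring over $S$} is a ring $A$ with a morphism $u\colon\Spec A\to S$. We write $\Gamma_A=u^*\in\FF(A)$, and $\Gamma_B=\Gamma_A\otimes_AB$ for a derived $A$-algebra $B$.

\begin{definition}
A \emph{canonical triangle} over $A$ is a triangle of perfect functors
$$K_2\to\Gamma_A\to K_1$$
such that $K_2\otimes_AM\in\NN_A$ and $K_1\otimes_AM\in\NN_A^\perp$ for all $M\in\D(A)$. If it exists, we call $A$ \emph{good} and write $K^A$ for $K_1$.
\end{definition}

The condition on $K_2$ just says that $K_2\in\NN_A$. Canonical triangles satisfy uniqueness, and by the remarks above they are preserved by base change. So any derived algebra $B$ over a good ring $A$ is good, with $K^B=K^A\otimes_AB$. A finite product of good rings is good.

\begin{lemma}
\label{lemma_basic}
1. If $\Spec A\to S$ factors through $X$, then $A$ is good.

2. If $A\to B$ is descendable and $B$ is good, then $A$ is good.
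\end{lemma}
\begin{proof}
1. Let $v\colon\Spec A\to X$ be a lifting. We claim that the triangle
\begin{equation}
\label{eq_overX}
v^*\pi_2p^*\to v^*p^*\to v^*\pi_1p^*
\end{equation}
is canonical. Its first term lies in $\NN_A$ because $p^*p_*\hat\AA_1\subset\hat\AA_1$. The functor $\pi_1p^*\colon\D(S)\to\hat\AA_1$ is left adjoint to $p_*|_{\hat\AA_1}$. Therefore, for $N\in\NN_A$ and $M\in\D(A)$,
$$\Hom(N,\,v^*\pi_1p^*\otimes_AM)=\Hom(N\circ p_*|_{\hat\AA_1},\,v^*|_{\hat\AA_1}\otimes_AM)=0.$$

2. All terms of $B^\bullet$ are good. By uniqueness and Theorem~\ref{th_known}(3), their canonical triangles descend to a triangle $K_2\to\Gamma_A\to K_1$ of perfect functors. The objects $M$ for which $K_2\otimes_AM\in\NN_A$ and $K_1\otimes_AM\in\NN_A^\perp$ form a thick subcategory. It contains all complexes of $B$-modules, so it is $\D(A)$.
\end{proof}

\emph{In the next three lemmas we assume that $S$ is perfect.} Then $\FF(A)$ is the category of exact functors $\Dp(S)\to\D(A)$. It is compactly generated by the objects $h_H$, $H\in\Dp(S)$, defined by $\RHom(h_H,K)=K(H)$.

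Write $N\in\FF(A)$ as a directed colimit of compact objects $N_\alpha$. Let $B$ be an $A$-algebra and let $K\in\FF(B)$ be perfect. The complexes $P_\alpha=\RHom_{\FF(A)}(N_\alpha,K)$ are perfect over $B$, their formation commutes with base change in $B$, and
$$\RHom(N,K\otimes_BM)=\lim_\alpha(P_\alpha\otimes_BM)=\RHom_B(\colim_\alpha P_\alpha^\vee,M).$$
Consequently,
\begin{equation}
\label{eq_test}
\RHom(N,K\otimes_BM)=0\text{ for all }M\in\D(B)\iff\colim_\alpha P_\alpha^\vee=0.
\end{equation}
Since $P_\alpha^\vee$ is compact, the right-hand side means that for every $\alpha$ some transition map $P_\beta\to P_\alpha$ is zero.

\begin{lemma}
\label{lemma_test}
1. A triangle of perfect functors $K_2\to\Gamma_A\to K_1$ is canonical if it becomes canonical over all members of a conservative family $A\to B_j$.

2. If $A\to B$ is faithfully flat and $B$ is good, then $A$ is good.

3. All fields and discrete valuation rings over $S$ are good.
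\end{lemma}
\begin{proof}
1. By \eqref{eq_test} we need the vanishing of the complexes $K_2(p_*F)$ for $F\in\hat\AA_1$, and of the complexes $\colim_\alpha\RHom(N_\alpha,K_1)^\vee$ for $N\in\NN_A$. All of them vanish after tensoring with each $B_j$.

2. Descend the triangle as in Lemma~\ref{lemma_basic}.2 and apply part 1.

3. Since $p$ is universally submersive, such a ring has a faithfully flat extension $W$ for which $\Spec W\to S$ lifts to $X$ (Theorem~\ref{th_known}(1)). Apply Lemma~\ref{lemma_basic}.1 and part 2.
\end{proof}

\begin{lemma}
\label{lemma_complete}
Let $A$ be an $f$-adically complete Noetherian ring over $S$. If all the rings $A/f^m$ are good, then $A$ is good.
\end{lemma}
\begin{proof}
By uniqueness and Theorem~\ref{th_known}(4), there is a triangle $\Delta$ of perfect functors over $A$, with middle term $\Gamma_A$, which is canonical over every $A/f^m$. By Lemma~\ref{lemma_test}.1 and Theorem~\ref{th_known}(5), it suffices to show that for every prime $\p$ it is canonical over some extension of $k(\p)$.

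This is clear if $f\in\p$. Otherwise $f$ is a nonzero non-unit of $A/\p$, because it lies in the Jacobson radical of $A$. So $A/\p$ embeds into a complete discrete valuation ring $V$ in which $f$ is not a unit. By Lemma~\ref{lemma_test}.3 there is a canonical triangle over $V$. By uniqueness it is isomorphic to $\Delta\otimes_AV$ over every $V/f^m$, compatibly in $m$. Hence the two triangles are isomorphic over $V$, and $\Delta$ is canonical over the fraction field of $V$.
\end{proof}

The next lemma lets us treat infinitely many closed points at once. For $N=\colim N_\alpha\in\NN_A$ as above and a good $A$-algebra $B$, put
$$P_\alpha(B)=\RHom_{\FF(A)}(N_\alpha,K^B)\in\Dp(B).$$
We denote the $g$-adic and $\m$-adic completions of $A$ by $A^\wedge_g$ and $A^\wedge_\m$.

\begin{lemma}
\label{lemma_uniform}
Let $A$ be a Noetherian domain over $S$ which is not a field, and suppose that $A/f$ is good for all $f\ne0$. Then the rings $A^\wedge_g$ for $g\ne0$ and $A^\wedge_\m$ for maximal ideals $\m$ are good. For every $N\in\NN_A$ and every $\alpha$ there is $\gamma\ge\alpha$ such that the maps
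$$P_\gamma(A^\wedge_\m)\to P_\alpha(A^\wedge_\m)$$
are zero for all maximal ideals $\m$ simultaneously.
\end{lemma}
\begin{proof}
The ring $A^\wedge_g$ is good by Lemma~\ref{lemma_complete}, and $A^\wedge_\m$ is an algebra over it for $0\ne g\in\m$.

Let $Q$ be the fraction field of $A$. It is good, so by \eqref{eq_test} we can choose $\beta\ge\alpha$ such that $P_\beta(Q)\to P_\alpha(Q)$ is zero. Let $\delta$ stand for either $\alpha$ or $\beta$, and let $b_\delta$ be the total dimension of $H^*(P_\delta(Q))$.

Choose an \'etale surjection $\Spec A'\to X\times_S\Spec A$. The ring $A'$ is good. The complex $P_\delta(A')\otimes_AQ$ is a base change of $P_\delta(Q)$, so it is a sum of $b_\delta$ shifted free modules of rank one. The same then holds for $P_\delta(A')[1/g]$, for some nonzero $g\in A$ and both values of $\delta$. Since $\Spec A'\to\Spec A$ is surjective,
$$\dim H^*(P_\delta(k(\m)))=b_\delta\quad\text{whenever }g\notin\m.$$

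Suppose that $g\notin\m$, and put $B=A^\wedge_\m$. Represent $P_\delta(B)$ by a minimal complex $C_\delta$ of finite free $B$-modules. Its total rank is $b_\delta$. Over $B\otimes_AQ$ it is homotopy equivalent to a complex of free modules of total rank $b_\delta$ with zero differential. The latter complex is then a direct summand of $C_\delta\otimes_AQ$, and comparing ranks shows that the two are isomorphic. But $B\to B\otimes_AQ$ is injective, as $B$ is flat over $A$. Therefore $C_\delta$ has zero differential. The transition map $C_\beta\to C_\alpha$ is now a map of graded free modules which vanishes over $B\otimes_AQ$. So it is zero.

Finally, by \eqref{eq_test} there is $\gamma\ge\beta$ such that $P_\gamma(A^\wedge_g)\to P_\alpha(A^\wedge_g)$ is zero. This $\gamma$ also works for all $\m$ containing $g$.
\end{proof}

\begin{theorem}
\label{th_good}
Suppose that $S$ is perfect or that $p$ is of finite type. Then every ring over $S$ is good.
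\end{theorem}
\begin{proof}
For a ring $A$ over $S$, let $\Spec A'\to X\times_S\Spec A$ be an \'etale surjection, so that $A'$ is good. If $p$ is of finite type, then $A\to A'$ is a finitely presented $v$-cover. We conclude by Theorem~\ref{th_known}(2) and Lemma~\ref{lemma_basic}.2.

Now let $S$ be perfect. Every morphism $\Spec A\to S$ factors, \'etale locally, through a Noetherian affine chart. So it is enough to treat Noetherian $A$. By Noetherian induction we may assume that $A\ne0$ and that all proper quotients of $A$ are good.

Suppose that $xy=0$ for some nonzero $x,y\in A$. Then $A$ is an extension of $A/x$ by the $A/y$-module $xA$. So $A\to A/x\times A/y$ is descendable and $A$ is good. Fields are good as well. Hence we may assume that $A$ is as in Lemma~\ref{lemma_uniform}. Let $Q$ be its fraction field.

\emph{Step 1: the candidate.} The category $\NN_A$ is the kernel of a colimit-preserving functor between presentable categories. So it is presentable, and there is a localization functor $L\colon\FF(A)\to\NN_A^\perp$ with kernel $\NN_A$. For $M\in\D(A)$ put $\Phi(M)=L(\Gamma_A\otimes_AM)$. If $M$ is a complex over a good $A$-algebra $B$, then $\Phi(M)=K^B\otimes_BM$. We will show that $\Gamma_A\to\Phi(A)$ defines a canonical triangle.

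The module $Q/A$ is the directed union of the $A/f$-modules $T_f=f^{-1}A/A$, $f\ne0$. Put
$$\Psi=\colim_f\Phi(T_f)\in\FF(A).$$
Let $B$ be a good $A$-algebra. The diagrams $f\mapsto\Phi(T_f)\otimes_AB$ and $f\mapsto K^B\otimes_AT_f$ are both obtained by applying $L$ to $f\mapsto\Gamma_A\otimes_AT_f\otimes_AB$. For the first this holds because $A/f$ is good, and for the second because $B$ is. Hence
\begin{equation}
\label{eq_psi}
\Psi\otimes_AB\cong K^B\otimes_AQ/A.
\end{equation}

\emph{Step 2: orthogonality.} Let $M\in\D(A)$ and $N=\colim N_\alpha\in\NN_A$. Put $W_\alpha=\RHom(N_\alpha,\Psi\otimes_AM)$. By \eqref{eq_psi} and compactness of $N_\alpha$,
$$W_\alpha\otimes_AA^\wedge_\m\cong P_\alpha(A^\wedge_\m)\otimes_AQ/A\otimes_AM,$$
naturally in $\alpha$. The rings $A^\wedge_\m$ are flat over $A$ and jointly faithful. So Lemma~\ref{lemma_uniform} gives, for every $\alpha$, an index $\gamma$ such that $H^*(W_\gamma)\to H^*(W_\alpha)$ is zero. All derived limits of such an inverse system of modules vanish. Therefore $\lim_\alpha\tau^{\ge-m}W_\alpha=0$ for every $m$, and
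$$\RHom(N,\Psi\otimes_AM)=\lim_\alpha W_\alpha=\lim_m\lim_\alpha\tau^{\ge-m}W_\alpha=0.$$
Thus $\Psi\otimes_AM\in\NN_A^\perp$ for all $M$.

The fibre of $\Gamma_A\otimes_AQ/A\to\Psi$ is a colimit of objects of $\NN_A$. It follows that $\Psi=\Phi(Q/A)$, and we get a triangle
$$\Phi(A)\to K^Q\to\Psi.$$
Hence $\Phi(A)\otimes_AM\in\NN_A^\perp$ for all $M$. By uniqueness, $\Phi(A)\otimes_AB\cong K^B$ in $\FF(B)$ for every good $A$-algebra $B$.

\emph{Step 3: perfectness.} Let $E$ be the value of $\Phi(A)$ on a perfect complex. By Step 2, $E$ becomes perfect over every good $A$-algebra. In particular it is perfect over $Q$. Choose a map to $E$ from a finite sum of shifts of $A$ which is an isomorphism over $Q$, and let $C$ be its cone. The complex $C\otimes_AA'$ is perfect and vanishes after tensoring with $Q$. So it vanishes after inverting some nonzero $g\in A$. Since $\Spec A'\to\Spec A$ is surjective, Theorem~\ref{th_known}(5) gives $C[1/g]=0$. Thus $E[1/g]$ is perfect. The complex $E\otimes_AA^\wedge_g$ is perfect too, because $A^\wedge_g$ is good. Finally, $A\to A[1/g]\times A^\wedge_g$ is faithfully flat, so $E$ is perfect.
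\end{proof}

\section{Descent for semiorthogonal decompositions: universal submersions}

We now prove the main theorem and examine its hypotheses. Recall that every Noetherian scheme or algebraic space is perfect.

\begin{theorem}
\label{th_main}
Let $S$ be a Noetherian algebraic stack, $X$ a qcqs algebraic space, and $p\colon X\to S$ a universally submersive morphism. Suppose that $S$ is perfect or that $p$ is of finite type. Let $\Dp(X)=\langle\AA_1,\ldots,\AA_n\rangle$ be a semiorthogonal decomposition satisfying \eqref{eq_triang}. Then there is a semiorthogonal decomposition
$$\Dp(S)=\langle\BB_1,\ldots,\BB_n\rangle,\qquad\BB_i=\{H\in\Dp(S)\mid p^*H\in\AA_i\}.$$
If $S$ is perfect, condition \eqref{eq_triang} is also necessary.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma_two} we may assume that $n=2$. Theorem~\ref{th_good} provides a canonical triangle over every affine $S$-scheme. By uniqueness these glue to a triangle
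$$\Pi_2\to\mathrm{Id}\to\Pi_1$$
of endofunctors of $\D(S)$ that preserve perfect complexes. Over affine $X$-schemes the canonical triangle is \eqref{eq_overX}. So, again by uniqueness, $p^*\Pi_i\cong\pi_ip^*$. In particular $\Pi_iH\in\BB_i$ for every perfect $H$.

It remains to check semiorthogonality. Since $p$ is surjective, $p^*$ kills no nonzero perfect complex. Hence $\Pi_1H_2=0$ for $H_2\in\BB_2$, and $\Pi_2H_1=0$ for $H_1\in\BB_1$. By naturality, any morphism $H_2\to H_1\cong\Pi_1H_1$ factors through $\Pi_1H_2=0$.

Conversely, let $S$ be perfect and let the $\BB_i$ form a decomposition. For $F_i\in\AA_i$, the object $p_*F_i$ is right orthogonal to $\BB_j$ for all $j>i$. So it lies in $\Ind\langle\BB_1,\ldots,\BB_i\rangle$. Then $p^*p_*F_i\in\Ind\langle\AA_1,\ldots,\AA_i\rangle$, which gives \eqref{eq_triang}.
\end{proof}

\begin{prop}
\label{prop_converse}
Let $p\colon X\to S$ be a morphism from a qcqs algebraic space to a Noetherian stack which is not universally submersive. Then there is a morphism $\Spec V\to S$, with $V$ a field or a discrete valuation ring, and a decomposition of $\Dp(X_V)$ which satisfies \eqref{eq_triang} for $X_V\to\Spec V$ and does not descend.
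\end{prop}
\begin{proof}
If $p$ is not surjective, take a field $V$ with $X_V$ empty. For the decomposition $\langle0,0\rangle$ we get $\BB_1=\BB_2=\Dp(V)$, and these are not semiorthogonal.

Otherwise, by Theorem~\ref{th_known}(1), there is a discrete valuation ring $V$ such that $X_V\to\Spec V$ is surjective but not submersive. This means that $X_V=X_1\sqcup X_2$, where both parts are nonempty and a uniformizer is invertible on $X_1$ and nilpotent on $X_2$. The decomposition $\langle\Dp(X_1),\Dp(X_2)\rangle$ satisfies \eqref{eq_triang}, since the uniformizer acts on the relevant $\Hom$ groups both invertibly and nilpotently. But $\BB_1=0$, and $\BB_2$ consists of the complexes with torsion cohomology. They do not generate $\Dp(V)$.
\end{proof}

\begin{example}
\label{ex_fail}
For non-Noetherian $S$, Theorem~\ref{th_main} can fail even when $p$ is a universal homeomorphism. Let $k$ be a field and let $I$ be the ideal of $k[t^a\mid a\in\mathbb Q_{\ge0}]$ generated by all $t^a$ with $a>0$. Put
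$$R=k[t^a\mid a\in\mathbb Q_{\ge0}]/(t),\qquad N=I/tI.$$
Then $N$ is a nonzero flat $R$-module, and $N\otimes_Rk=I/I^2=0$. Let $S$ be the trivial square-zero extension of $\P^1_R$ by the sheaf $N\otimes_R\O(1)$. It is flat over $R$, and its fibre over $k$ is $X=\P^1_k$.

For the embedding $p\colon X\to S$ we have $p^*p_*\O_X=\O_X\otimes_k(k\otimes_Rk)$. So the decomposition $\langle\O_X,\O_X(1)\rangle$ satisfies \eqref{eq_triang}. It does not descend: $\O_S\in\BB_1$ and $\O_S(1)\in\BB_2$, while $\Hom(\O_S(1),\O_S)=N\ne0$.
\end{example}

\section{Descent for semiorthogonal decompositions: linear categories}

In this section the cover is given by a homomorphism of arbitrary rings. We show that the phenomena in Proposition~\ref{prop_converse} and Example~\ref{ex_fail} are then the only obstructions to descent.

By an \emph{$R$-linear category} we mean a small idempotent complete stable $\infty$-category with an action of $\Dp(R)$. An example is the category of perfect modules over a dg category over $R$. For such a category $\CC$ and a derived $R$-algebra $A$, put $\CC_A=\CC\otimes_{\Dp(R)}\Dp(A)$. This construction commutes with filtered colimits in $A$. For $A\to B$, the category $\CC_B$ is thickly generated by the base changes $E_B$ of objects $E\in\CC_A$, and
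$$\RHom(E_B,F_B)=\RHom(E,F)\otimes_AB.$$
Let $\SOD_n(\CC_A)$ be the set of semiorthogonal decompositions of $\CC_A$ with $n$ components. Taking the thick subcategories generated by the images of the components gives the base change map $\SOD_n(\CC_A)\to\SOD_n(\CC_B)$, see \cite{Ku,AE}.

If $A\to B$ is descendable, then
\begin{equation}
\label{eq_cattot}
\CC_A=\Tot\CC_{B^\bullet}.
\end{equation}
For the ind-completions this is proved in \cite[\S3]{Ma1} and \cite[\S D.3]{Lu}. To pass to compact objects, let $E\in\Ind\CC_A$ have compact base change $E_B$. Consider the $M\in\D(A)$ for which $\RHom(E,-\otimes_AM)$ commutes with direct sums. They form a thick subcategory containing all complexes of $B$-modules. So it contains $A$, and $E$ is compact.

The following lemma is a version of \cite[Th.~4.1]{BM} for properties of rings. We include the proof, which follows the same lines.

\begin{lemma}
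\label{lemma_arc}
Let $\UU$ be a class of $R$-algebras, closed under finite products, such that:
\begin{enumerate}
\item an algebra over a ring in $\UU$ lies in $\UU$;
\item if a filtered colimit $\colim A_\lambda$ lies in $\UU$, then some $A_\lambda$ does;
\item if $A\to B$ is descendable and $B\in\UU$, then $A\in\UU$.
\end{enumerate}
If $\UU$ contains an arc-cover of $R$, then $R\in\UU$.
\end{lemma}
\begin{proof}
Every $v$-cover is a filtered colimit of finitely presented $v$-covers. By (2) and Theorem~\ref{th_known}(2), property (3) therefore holds for all $v$-covers. Together with (1), this shows that $\UU$ contains all valuation rings of rank at most one over $R$.

Suppose that some valuation ring $V$ over $R$ is not in $\UU$. Consider the intervals $\p\subset\q$ of its primes for which $(V/\p)_\q\notin\UU$. By (2), the intersection of a decreasing chain of such intervals is again one. So there is a minimal interval, and we replace $V$ by the corresponding ring. Its rank is at least two, so it has a nonzero non-maximal prime $\p$. By minimality $V_\p\times V/\p\in\UU$. The exact sequence
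$$0\to V\to V_\p\times V/\p\to k(\p)\to0$$
shows that $V\to V_\p\times V/\p$ is descendable. This contradicts (3).

Now take one valuation ring for each equivalence class of valuations on $R$ that are integral on $R$, and let $P$ be their product. Then $R\to P$ is a $v$-cover. The local rings of a product of valuation rings are valuation rings \cite[Lemma~6.2]{BS}. So by (2), $\Spec P$ is covered by finitely many principal open sets whose rings lie in $\UU$. The product of these rings is a $v$-cover of $R$ that lies in $\UU$.
\end{proof}

For a homomorphism $R\to R'$ consider the diagram
\begin{equation}
\label{eq_equalizer}
\SOD_n(\CC)\to\SOD_n(\CC_{R'})\rightrightarrows\SOD_n(\CC_{R'\otimes_RR'}).
\end{equation}
Equality of the two pullbacks plays the role of condition \eqref{eq_triang}.

\begin{prop}
\label{prop_linear}
Let $R\to R'$ be an arc-cover and $\CC$ an $R$-linear category. Suppose that for every derived $R$-algebra $A$ and all $E,F\in\CC_A$,
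\begin{equation}
\label{eq_detect}
\RHom(E,F)\otimes_RR'=0\ \Longrightarrow\ \RHom(E,F)=0.
\end{equation}
Then \eqref{eq_equalizer} is an equalizer.
\end{prop}
\begin{proof}
Let $\sigma'\in\SOD_n(\CC_{R'})$ have equal pullbacks. It suffices to show that the preimages $\BB_i\subset\CC$ of its components form a decomposition. Indeed, the base change of this decomposition is then contained in $\sigma'$, and so equals it. Any other decomposition inducing $\sigma'$ is contained in $\langle\BB_1,\ldots,\BB_n\rangle$, and so equals it. By Lemma~\ref{lemma_two} we may assume that $n=2$.

For a derived $R$-algebra $A$ put $A'=A\otimes_RR'$. Let $\sigma'_A$ be the base change of $\sigma'$ along the second factor $R'\to A'$. Say that $E\in\CC_A$ has \emph{type $i$} if $E_{A'}$ lies in the $i$-th component of $\sigma'_A$. This means that a certain object of $\CC_{A'}$ vanishes, namely the other component of $E_{A'}$. Types are preserved by base change. By \eqref{eq_detect}, $\RHom(E_2,E_1)=0$ whenever $E_i$ has type $i$.

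Fix $H\in\CC$. We look for triangles
\begin{equation}
\label{eq_types}
H_2\to H_A\to H_1,\qquad H_i\in\CC_A\text{ of type }i.
\end{equation}
They satisfy uniqueness. Let $\UU$ be the class of ordinary $R$-algebras over which such a triangle exists. It contains $R'$, because the two pullbacks of $\sigma'$ agree. It is closed under finite products and satisfies condition (1) of Lemma~\ref{lemma_arc}.

To check (2), let $A=\colim A_\lambda\in\UU$. The triangle \eqref{eq_types} is defined over some $A_\lambda$. The two objects of $\CC_{A'_\lambda}$ whose vanishing expresses the conditions on types become zero over $A'=\colim A'_\mu$. So they are zero over some $A'_\mu$, and $A_\mu\in\UU$.

To check (3), let $A\to B$ be descendable with $B\in\UU$. By uniqueness and \eqref{eq_cattot}, the triangles over $B^\bullet$ descend to a triangle $H_2\to H_A\to H_1$. Its terms have the required types over $B$. They have them over $A$ as well, because $A'\to B'$ is descendable and hence conservative.

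By Lemma~\ref{lemma_arc}, $R\in\UU$. Since $H$ was arbitrary, $\CC=\langle\BB_1,\BB_2\rangle$.
\end{proof}

\begin{theorem}
\label{th_linear}
For a homomorphism of rings $R\to R'$ the following are equivalent:
\begin{enumerate}
\item \eqref{eq_equalizer} is an equalizer for every $R$-linear category $\CC$ and every $n$;
\item $R\to R'$ is a conservative arc-cover.
\end{enumerate}
If $R$ is Noetherian, they hold if and only if $\Spec R'\to\Spec R$ is universally submersive.
\end{theorem}
\begin{proof}
The implication 2 $\Rightarrow$ 1 is a case of Proposition~\ref{prop_linear}. The last assertion follows from parts (1) and (5) of Theorem~\ref{th_known}.

1 $\Rightarrow$ 2. For a residue field $k$ of $R$, the category $\Dp(k)$ has two decompositions of length two. They must stay distinct over $R'$, so $k\otimes_RR'\ne0$. Thus $\Spec R'\to\Spec R$ is surjective.

Suppose that a valuation ring $V$ of rank one over $R$ violates the definition of an arc-cover. By \cite[Lemma~2.4]{BM}, the generic fibre of $\Spec H^0(V\otimes_RR')\to\Spec V$ is stable under specialization. Being a quasi-compact open subset, it is closed. So $V\otimes_RR'=V_1\times V_2$, where the nonzero derived rings $V_1$ and $V_2$ lie over the generic and the closed point of $\Spec V$. Take $\CC=\Dp(V)$. Both pullbacks of $\langle\Dp(V_1),\Dp(V_2)\rangle$ are given by the partition into the generic and the closed fibre, so they agree. If this decomposition came from $\CC$, its first component would be generated by perfect complexes on $\Spec V$ vanishing at the closed point. These are zero, a contradiction.

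Finally, let $N\in\D(R)$ satisfy $N\otimes_RR'=0$. Let $\CC$ be generated by objects $E,F$ with
$$\RHom(E,E)=\RHom(F,F)=R,\quad\RHom(E,F)=N,\quad\RHom(F,E)=0.$$
Thus $\CC=\langle E,F\rangle$, with both components equivalent to $\Dp(R)$. By surjectivity, no nonzero object of $\CC$ vanishes over $R'$. Over $R'$ there is also the decomposition $\langle F_{R'},E_{R'}\rangle$, and its two pullbacks agree. Let it be induced by $\CC=\langle\BB_1,\BB_2\rangle$. The $\BB_1$-component of $E$ and the $\BB_2$-component of $F$ vanish over $R'$, so they are zero. Hence $E\in\BB_2$, $F\in\BB_1$ and $N=0$.
\end{proof}

\begin{example}
\label{ex_noperf}
The categories themselves need not satisfy descent along these covers. Let
$$R=k[x_2,x_3,\ldots]/(x_i^i,\ x_ix_j\text{ for }i\ne j),\qquad R'=R/\m=k.$$
The ideal $\m$ is a nil ideal and a direct sum of modules of finite length. So $R\to R'$ is a conservative arc-cover. On the other hand, the fibre of $R\to\Tot R'^{\bullet}$ is $\lim_r\m^{\otimes r}$ \cite[Prop.~2.14]{MNN}. The tower $H^0(\m^{\otimes r})$ surjects onto the tower $\m^r$. Moreover, $\lim^1\m^r=R^\wedge_\m/R$ is nonzero, as the series $\sum x_i^{i-1}$ shows. By the Milnor sequence the fibre is nonzero. Hence $\Dp(R)\to\Tot\Dp(R'^{\bullet})$ is not even fully faithful.
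\end{example}

\section{Descent for semiorthogonal decompositions: families of schemes}

For geometric families, both conservativity and the derived tensor product disappear from the statement. The reason is the following lemma.

\begin{lemma}
\label{lemma_points}
Let $Y_0$ be a flat qcqs scheme over a Noetherian ring $R_0$, and put $\CC=\Dp(Y_0)$. Let $A$ be any derived $R_0$-algebra, let $E,F\in\CC_A$, and put $M=\RHom(E,F)$. If $M\otimes_Ak=0$ for all residue fields $k$ of $H^0(A)$, then $M=0$.
\end{lemma}
\begin{proof}
The cohomology of $M$ is bounded above: this holds for objects coming from $Y_0$, and they thickly generate $\CC_A$. So the top cohomology of $M$ is unchanged by tensoring with $H^0(A)$, and we may assume that $A$ is an ordinary ring.

The objects $E$ and $F$ are defined over a finitely generated $R_0$-subalgebra $A_1\subset A$. Hence $M=M_1\otimes_{A_1}A$ for some $M_1\in\D(A_1)$. For a prime $\p$ of $A_1$,
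$$M\otimes_{A_1}k(\p)=(M_1\otimes_{A_1}k(\p))\otimes_{k(\p)}(A\otimes_{A_1}k(\p)).$$
If $\p$ is in the image of $\Spec A$, the first factor vanishes by assumption. Otherwise the second factor is a derived ring with $H^0=0$, so it vanishes. Since $A_1$ is Noetherian, $M=0$ by Theorem~\ref{th_known}(5).
\end{proof}

Let $Y\to S$ be a flat morphism of qcqs schemes. For a qcqs $S$-scheme $T$, let $\SOD_n^Y(T)$ be the set of decompositions of $\Dp(Y\times_ST)$ into $n$ components that are stable under tensoring with perfect complexes on $T$. Base change makes $\SOD_n^Y$ a presheaf, and it is a Zariski sheaf \cite{AE}.

\begin{theorem}
\label{th_family}
Suppose that the flat morphism $Y\to S$ is of finite presentation, or that $S$ is Noetherian. Let $T'\to T$ be an arc-cover of qcqs $S$-schemes. Then the map
$$\SOD_n^Y(T)\to\SOD_n^Y(T')$$
is injective. A decomposition $\sigma'$ lies in its image if and only if $t_1^*\sigma'=t_2^*\sigma'$ for every field $K$ and all $t_1,t_2\in T'(K)$ with the same image in $T(K)$. In particular, $\SOD_n^Y$ is a sheaf in the arc-topology.
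\end{theorem}
\begin{proof}
The condition is clearly necessary. By Zariski descent we may assume that $S$, $T=\Spec R$ and $T'=\Spec R'$ are affine. In both cases $Y$ is a base change of a flat qcqs scheme over a Noetherian ring; in the first case this follows by Noetherian approximation. So Lemma~\ref{lemma_points} applies to $\CC=\Dp(Y\times_ST)$.

Since $T'\to T$ is surjective, the lemma gives \eqref{eq_detect}. Thus \eqref{eq_equalizer} is an equalizer by Proposition~\ref{prop_linear}.

Taking $E=F$ in the lemma, we see that an object of $\CC_A$ is zero if it vanishes over all residue fields. Therefore two decompositions of $\CC_A$ coincide if they do so over all residue fields: apply this to the projections of an object of the $i$-th component of one decomposition onto the components $j\ne i$ of the other. For $A=R'\otimes_RR'$, this shows that the condition on $\sigma'$ implies the equality of its two pullbacks in \eqref{eq_equalizer}.
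\end{proof}

The flat family $S\to\Spec R$ of Example~\ref{ex_fail} shows that some finiteness hypothesis is needed here.

\section{Semiorthogonal decompositions for quotients and for glued schemes}

We begin with two applications of Theorem~\ref{th_main} to group actions. In the first, the equivariant category is decomposed starting from a scheme on which the group need not act.

\begin{cor}
Let $G$ be a group scheme of finite type over a field, and let $a\colon G\times Y\to Y$ be its action on a scheme of finite type. Let $f\colon X\to Y$ be a morphism of finite type such that $a\circ(1\times f)\colon G\times X\to Y$ is universally submersive. Suppose that a decomposition $\Dp(X)=\langle\AA_1,\ldots,\AA_n\rangle$ satisfies
$$\Hom(F_j,f^*p_{2*}a^*f_*F_i)=0\quad\text{for } i<j,\ F_i\in\AA_i,\ F_j\in\AA_j,$$
where $p_2\colon G\times Y\to Y$ is the projection. Then the categories of equivariant perfect complexes $H$ with $f^*H\in\AA_i$ form a semiorthogonal decomposition of $\Dp([Y/G])$.
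\end{cor}
\begin{proof}
Let $p\colon X\to[Y/G]$ be the induced morphism. Its base change along the fppf cover $Y\to[Y/G]$ is $G\times X\to Y$. So $p$ is universally submersive and of finite type. Flat base change gives $p^*p_*=f^*p_{2*}a^*f_*$, and Theorem~\ref{th_main} applies.
\end{proof}

For $X=Y$ this recovers \cite[Th.~6.2]{El}. The second application replaces the quotient stack by the quotient variety.

\begin{cor}
Let $p\colon X\to S$ be a good quotient of a variety by a reductive group, over a field of any characteristic. A semiorthogonal decomposition of $\Dp(X)$ descends to $S$ if and only if $p^*p_*$ is upper triangular.
\end{cor}
\begin{proof}
The morphism $p$ is universally submersive by \cite[Th.~5.3.1]{Al}.
\end{proof}

For families, Theorem~\ref{th_family} gives statements in which no $\Hom$ groups have to be computed.

\begin{cor}
Let $Y\to S$ be as in Theorem~\ref{th_family}, and let $q\colon T'\to T$ be a morphism of qcqs $S$-schemes.
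\begin{enumerate}
\item If $q$ is a universal homeomorphism, then $\SOD_n^Y(T)=\SOD_n^Y(T')$.
\item If $T'=\Spec B$ and $T=\Spec B^G$ for a finite group $G$ of any order, then $\SOD_n^Y(T)=\SOD_n^Y(T')^G$.
\item Let $q$ be an isomorphism outside a closed subscheme $Z\subset T$. Suppose that $q$ is proper, or that it is given by a ring homomorphism which maps the ideal of $Z$ bijectively onto an ideal. Then
$$\SOD_n^Y(T)=\SOD_n^Y(T')\times_{\SOD_n^Y(q^{-1}Z)}\SOD_n^Y(Z).$$
\end{enumerate}
\end{cor}
\begin{proof}
In the first two cases $q$ is integral and surjective, so it is an arc-cover. Two $K$-points of $T'$ with the same image are equal in the first case, and differ by an element of $G$ in the second. Now apply Theorem~\ref{th_family}.

In the third case $T'\sqcup Z\to T$ is an arc-cover, by the valuative criterion of properness or by \cite[Lemma~2.7]{BM}. Take decompositions over $T'$ and $Z$ that agree over $q^{-1}Z$. A $K$-point of $T\setminus Z$ has only one lifting to $T'\sqcup Z$. All liftings of a $K$-point of $Z$ carry the decomposition pulled back from $Z$. So the criterion of Theorem~\ref{th_family} is satisfied.
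\end{proof}

\begin{thebibliography}{MNN}

\bibitem[Al]{Al} J.\,Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).

\bibitem[AE]{AE} B.\,Antieau, E.\,Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. 380 (2021); arXiv:1912.08970.

\bibitem[BOR]{BOR} P.\,Belmans, S.\,Okawa, A.\,T.\,Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.

\bibitem[BeS]{BeS} D.\,Bergh, O.\,M.\,Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. 360 (2020); arXiv:1712.06845.

\bibitem[Bh]{Bh} B.\,Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016).

\bibitem[BM]{BM} B.\,Bhatt, A.\,Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021); arXiv:1807.04725.

\bibitem[BS]{BS} B.\,Bhatt, P.\,Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

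\bibitem[El]{El} A.\,Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. 203 (2012); arXiv:1206.2881.

\bibitem[Fu]{Fu} R.\,Fushimi, \emph{Bridgeland stability conditions and derived base change}, arXiv:2612.46312.

\bibitem[HR]{HR} J.\,Hall, D.\,Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017).

\bibitem[Ku]{Ku} A.\,Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).

\bibitem[Lu]{Lu} J.\,Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Ma1]{Ma1} A.\,Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Ma2]{Ma2} A.\,Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, J. Pure Appl. Algebra 226 (2022); arXiv:1912.10968.

\bibitem[MNN]{MNN} A.\,Mathew, N.\,Naumann, J.\,Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

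\bibitem[Ne]{Ne} A.\,Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[Ry]{Ry} D.\,Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France 138 (2010); arXiv:0710.2488.

\bibitem[Sh]{Sh} E.\,Shinder, \emph{Group actions on categories and Elagin's theorem revisited}, Eur. J. Math. 4 (2018); arXiv:1706.01714.

\end{thebibliography}

\end{document}
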